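\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\WMMS}{\textsf{WMMS}}

\title{A Short Proof of a Constant Weighted Maximin Share Guarantee for Indivisible Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the assignment of indivisible chores to agents with additive costs and unequal entitlements. Seddighin and Seddighin proved that every agent can be guaranteed a cost of at most $\tfrac{54}{5}$ times her weighted maximin share (\WMMS). We give an elementary proof of this theorem, with the smaller factor $8$. The proof consists of one observation about the share, one pigeonhole argument, and one summation by parts.

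The assignment comes from a picking sequence that does not depend on the costs. It can therefore be found in almost linear time from the agents' rankings of the chores, without estimating any share. A short variation of the proof gives the factor $2e<5.44$.
\end{abstract}

\section{Introduction}
This paper concerns the fair assignment of $m$ indivisible chores to $n$ agents whose entitlements differ. Agent $a_i$ has an additive cost function $V_i$ and an entitlement $w_i$, which is the fraction of the work that she is expected to carry. Since chores cannot be split, these fractions cannot always be respected. The maximin share of Budish~\cite{Budish} is a benchmark that allows for this when entitlements are equal. Its weighted form, due to Farhadi \textit{et al.}~\cite{Farhadi} for goods and to Aziz, Chan, and Li~\cite{ACL} for chores, is
\begin{equation}\label{eq:wmms}
\WMMS_i=w_i\cdot\min_{\langle B_1,\ldots,B_n\rangle}\ \max_{1\le j\le n}\frac{V_i(B_j)}{w_j},
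\end{equation}
where the minimum is over all partitions of the chores into $n$ possibly empty bundles. An assignment of all the chores is \emph{$\alpha$-\WMMS} if the bundle of each agent $a_i$ costs her at most $\alpha\cdot\WMMS_i$.

Wang, Li, and Lu~\cite{WLL} achieved $\alpha=O(\log n)$. The first constant factors were found independently by Li, Wang, and Xing~\cite{LWX} and by Seddighin and Seddighin~\cite{SS}, whose papers in their revised versions give $12$ and $\tfrac{54}{5}$. Nguyen, Elbassioni, and Rothe~\cite{NER} have since placed the optimal factor between $e$ and $4.12424$. See Table~\ref{tab:results}.

Our main contribution is a short proof of the following statement, which implies the main theorem of~\cite{SS} (Theorem~4.5 there).

\medskip
\noindent\textbf{Theorem~\ref{thm:main}} [restated]. \textit{Every instance with additive costs and arbitrary entitlements has an $8$-\WMMS\ assignment.}
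\medskip

\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\toprule
& Existence & Polynomial time & Almost linear time & Rankings suffice\\
\midrule
\cite{LWX} & $12$ & $24+\epsilon$ & -- & no\\
\cite{SS} & $10.8$ & $10.8+\epsilon$ & $21.6(1+\epsilon)$ & no\\
\cite{NER} & $4.12424$ & $4.12424$ & -- & no\\
Theorems~\ref{thm:main} and~\ref{thm:time} & $8$ & $8$ & $8$ & yes\\
Theorem~\ref{thm:smooth} & $2e$ & $2e$ & -- & yes\\
\bottomrule
\end{tabular}
\caption{Constant \WMMS\ factors for chores. A dash means that no bound is claimed.}
\label{tab:results}
\end{table}

To prove Theorem~\ref{thm:main}, we let the agents take turns picking their cheapest remaining chore. Order the agents by non-increasing entitlement, write $W_p$ for the total entitlement of the first $p$ agents, and suppose for this overview that $\WMMS_i=w_i$. Then any $p$ chores cost any agent at most $W_p$. Agent $a_i$ waits until the number $p$ of remaining chores satisfies $W_p\le 2W_i$. From then on she takes at most a $4w_i/W_i$ fraction of the turns, suitably spread out. Her cost is at most the product of these two quantities, which is $8w_i$. A pigeonhole argument shows that every turn can be filled under these restrictions.

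The algorithm never uses the shares, and it runs in almost linear time (Theorem~\ref{thm:time}). It thus also implies both computational results of~\cite{SS} (Corollary~4.6 and Theorem~5.3 there). Letting each agent's rate vary with $p$ improves the constant.

\medskip
\noindent\textbf{Theorem~\ref{thm:smooth}} [restated]. \textit{There is a picking sequence, determined by the entitlements and $m$, that produces a $2e$-\WMMS\ assignment for all additive costs.}

\paragraph{A note on earlier proofs.}
We know of three earlier proofs of a constant factor. The proof in~\cite{SS} runs a moving knife on copies of the agents, one layer of agents at a time, and carries two invariants from layer to layer through a case analysis. The proof in~\cite{LWX} rounds entitlements and costs to a geometric grid and analyzes a greedy rule by means of delegating agents and proxy costs. The proof in~\cite{NER} passes to the dual of an assignment linear program, derives packing inequalities for capped dual prices, integrates them over a continuum of scales, and applies the rounding of Shmoys and Tardos~\cite{ST}. Settling for a weaker constant there saves the final cancellation step, but leaves all of these ingredients in place.

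Each of these proofs has to relate the costs of different agents to one another. Ours does not: the turns are fixed by counting alone, and each agent is then analyzed by herself. We do not improve the factor of~\cite{NER}. To our knowledge, however, the best earlier guarantee that uses only the agents' rankings is the $O(\log n)$ bound of~\cite{WLL}.

\section{Related Work}
Weighted fair division is surveyed by Suksompong~\cite{Suksompong}. Here we record the origins of the ideas that we use. Our proofs do not invoke any of the cited results.

Picking sequences for chores were studied by Aziz, Li, and Wu~\cite{ALW} for equal entitlements, by Feige and Huang~\cite{FH} for the anyprice share, and by Wang, Li, and Lu~\cite{WLL} for \WMMS. Bounding a greedy pick by the chore of the corresponding rank is the argument behind the usual reduction to identically ordered instances~\cite{BL,BK}. Our test for giving an agent one more turn is in the spirit of Jefferson's apportionment method. Chakraborty, Schmidt-Kraepelin, and Suksompong~\cite{CSS} study picking sequences derived from such methods.

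Keeping agents of small entitlement away from the costliest chores is already central to~\cite{WLL}. Working with a block of consecutive agents that holds a constant fraction of the cumulative entitlement comes from~\cite{SS}, and our window is a sliding version of the layers used there.

Computing~\eqref{eq:wmms} amounts to minimizing the makespan on machines of speeds $w_1,\ldots,w_n$. In that language, Lemma~\ref{lem:top} is the classical bound that compares the $p$ largest jobs with the $p$ fastest machines~\cite{HLS,GS}. Section~\ref{sec:smooth} uses the familiar device of averaging a doubling argument on a logarithmic scale to turn a factor $4$ into $e$; see, for example,~\cite{ES}. Integration on this scale also appears in~\cite{NER}.

\section{Preliminaries}
Let $[t]$ denote $\{1,\ldots,t\}$. An instance has agents $a_1,\ldots,a_n$, a set $M$ of $m$ chores, nonnegative additive cost functions $V_1,\ldots,V_n$, and positive entitlements with sum $1$. The shares are given by~\eqref{eq:wmms}, and we do not normalize the costs. We number the agents so that
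\[
w_1\ge w_2\ge\cdots\ge w_n,
\]
which is the reverse of the order in~\cite{SS}. For every integer $p\ge0$, put
\[
W_p=\sum_{j=1}^{\min\{p,n\}}w_j .
\]

A \emph{picking sequence} is a partition of the set $[m]$ of \emph{turns} into possibly empty sets $T_1,\ldots,T_n$. The turns are played in the order $m,m-1,\ldots,1$. In turn $p\in T_i$, agent $a_i$ takes a remaining chore that is cheapest for her. Thus exactly $p$ chores remain when turn $p$ begins, and every chore is assigned in the end. We write $A_i$ for the bundle that $a_i$ collects.

\section{Sliding Window Algorithm}\label{sec:main}
This section contains the whole proof of the main theorem. We start with the only property of the share that we need.

\begin{lemma}\label{lem:top}
Any $p$ chores cost agent $a_i$ at most $W_p\cdot\WMMS_i/w_i$ in total.
\end{lemma}
\begin{proof}
In a partition attaining~\eqref{eq:wmms}, bundle $B_j$ costs her at most $w_j\cdot\WMMS_i/w_i$. The $p$ chores lie in at most $p$ of the bundles, and the entitlements of these bundles sum to at most $W_p$.
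\end{proof}

We next distribute the turns. Define the \emph{rate} of agent $a_i$ and the \emph{window} of turn $p$ by
\[
\rho_i=\frac{4w_i}{W_i},
\qquad
N_p=\{\,i\in[n] : i\le p \text{ and } W_p\le 2W_i\,\}.
\]
The first loop of Algorithm~\ref{alg:main} gives each turn to an agent in its window whose rate allows it. The second loop plays the turns.

\begin{algorithm}[ht]
\caption{Sliding window algorithm}\label{alg:main}
\begin{algorithmic}[1]
\STATE $T_i\leftarrow\emptyset$ for all $i\in[n]$
\FOR{$p=1,2,\ldots,m$}
\STATE choose any $i\in N_p$ with $|T_i|+1\le\rho_i\,p$, and add $p$ to $T_i$
\ENDFOR
\FOR{$p=m,m-1,\ldots,1$}
\STATE the agent $a_i$ with $p\in T_i$ takes her cheapest remaining chore
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:turns}
The choice in the first loop is always possible. The resulting sets satisfy $|T_i\cap[q]|\le\rho_i\,q$ for all $i\in[n]$ and $q\in[m]$.
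\end{lemma}
\begin{proof}
Consider step $p$. Among the first $\min\{p,n\}$ agents, those outside the window form a (possibly empty) prefix of total entitlement less than $W_p/2$. Hence $\sum_{i\in N_p}w_i>W_p/2$. The window has at most $p$ members, and only $p-1$ turns have been handed out. Since $W_i\le W_p$ for $i\in N_p$, we get
\[
\sum_{i\in N_p}\bigl(|T_i|+1\bigr)\;<\;2p\;<\;\sum_{i\in N_p}\frac{4w_i}{W_p}\,p\;\le\;\sum_{i\in N_p}\rho_i\,p .
\]
So some $i\in N_p$ has $|T_i|+1\le\rho_i\,p$.

For the second claim, we may assume that $T_i\cap[q]$ is nonempty. Let $p$ be its largest element. The test passed at step $p$ gives $|T_i\cap[q]|\le\rho_i\,p\le\rho_i\,q$.
\end{proof}

\begin{theorem}\label{thm:main}
Every instance with additive costs and arbitrary entitlements has an $8$-\WMMS\ assignment.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main}. An agent without turns has cost $0$, so fix an agent $a_i$ with $T_i\neq\emptyset$ and let $r=\max T_i$. Since $i\in N_r$, we have $W_r\le2W_i$. Let $c_1\ge\cdots\ge c_r$ be her costs for her $r$ costliest chores in $M$, and set $c_{r+1}=0$.

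In turn $p\in T_i$ she takes the cheapest of $p$ chores, which costs her at most $c_p$. Summation by parts and Lemma~\ref{lem:turns} give
\[
V_i(A_i)\le\sum_{p\in T_i}c_p
=\sum_{q=1}^{r}(c_q-c_{q+1})\,|T_i\cap[q]|
\le\rho_i\sum_{q=1}^{r}(c_q-c_{q+1})\,q
=\rho_i\sum_{p=1}^{r}c_p .
\]
By Lemma~\ref{lem:top}, the last sum is at most $W_r\cdot\WMMS_i/w_i$. Therefore
\[
V_i(A_i)\le\frac{4w_i}{W_i}\cdot 2W_i\cdot\frac{\WMMS_i}{w_i}=8\cdot\WMMS_i. \qedhere
\]
\end{proof}

\section{Almost-Linear-Time Implementation of the Sliding Window}
Algorithm~\ref{alg:main} needs no estimates of the shares, so implementing it loses nothing in the factor. The input lists $nm$ costs. We count arithmetic operations and comparisons, and assume $m\ge2$.

\begin{theorem}\label{thm:time}
An $8$-\WMMS\ assignment can be computed in time $O(n\log n+nm\log m)$, using only the entitlements and each agent's ranking of the chores.
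\end{theorem}
\begin{proof}
Sorting the entitlements and computing all $W_i$ and $\rho_i$ takes time $O(n\log n)$. Each step of the first loop tests at most $n$ agents, in constant time each. For the second loop, sort the chores for every agent in total time $O(nm\log m)$. As in~\cite{SS}, each agent keeps a pointer into her list, which starts at her cheapest chore and skips chores that are already taken. No pointer moves backward, so this loop takes time $O(nm)$.
\end{proof}

\section{Smoothed Window Analysis}\label{sec:smooth}
This section is not needed for Theorem~\ref{thm:main}. To lower the constant, we identify agent $a_i$ with the interval $(W_{i-1},W_i]$ and let the points of this interval enter the window separately.

\begin{theorem}\label{thm:smooth}
There is a picking sequence, determined by the entitlements and $m$, that produces a $2e$-\WMMS\ assignment for all additive costs.
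\end{theorem}
\begin{proof}
Replace the fixed rate $\rho_i$ by
\[
\rho_i(p)=\int_{W_{i-1}}^{W_i}\mathbf 1[\,W_p\le ex\,]\,\frac{2\,dx}{x}.
\]
This is nonnegative and non-increasing in $p$, and
\[
\sum_{i\le\min\{p,n\}}\rho_i(p)=\int_{W_p/e}^{W_p}\frac{2\,dx}{x}=2 .
\]
Starting from empty sets, for $p=1,\ldots,m$ add $p$ to a set $T_i$ with $i\le\min\{p,n\}$ and
\begin{equation}\label{eq:test}
|T_i|+1\le p\,\rho_i(p).
\end{equation}
Such an index exists, because over these indices the left sides sum to at most $2p-1$ and the right sides sum to $2p$. If $T_i\cap[q]$ has largest element $s$, then
\[
|T_i\cap[q]|\le s\,\rho_i(s)\le\sum_{p=1}^{q}\rho_i(p).
\]
The resulting bound also holds when $T_i\cap[q]$ is empty.

Let $c_1\ge\cdots\ge c_m$ be the costs of the chores to $a_i$, and set $c_{m+1}=0$. As before,
\begin{align*}
V_i(A_i)\le\sum_{p\in T_i}c_p
&=\sum_{q=1}^{m}(c_q-c_{q+1})\,|T_i\cap[q]|\\
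&\le\sum_{p=1}^{m}\rho_i(p)\,c_p
=\int_{W_{i-1}}^{W_i}\Bigl(\sum_{p\in[m]:\,W_p\le ex}c_p\Bigr)\frac{2\,dx}{x}.
\end{align*}
The inner sum is empty or runs over a prefix $[r]$ with $W_r\le ex$. By Lemma~\ref{lem:top}, it is at most $ex\cdot\WMMS_i/w_i$. The interval of integration has length $w_i$, so $V_i(A_i)\le2e\cdot\WMMS_i$.
\end{proof}

\paragraph{Computing the sequence.}
The count above shows that some index satisfies~\eqref{eq:test} with slack at least $1/n$. It is therefore enough to estimate every slack to within $1/(2n)$ and choose an index with the largest estimate. Since
\[
\rho_i(p)=2\max\Bigl\{0,\ \ln\frac{W_i}{\max\{W_{i-1},W_p/e\}}\Bigr\},
\]
this takes polynomial time for rational entitlements.

\section{Conclusion}
We gave an elementary proof that an $8$-\WMMS\ assignment of chores always exists, and hence of the $\tfrac{54}{5}$ guarantee of~\cite{SS}. The assignment is produced by a picking sequence in almost linear time, and a smoothed sequence achieves the factor $2e$.

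Together with the lower bound of~\cite{NER}, this places the best factor attainable by picking sequences between $e$ and $2e$. We leave its exact value open. It would also be interesting to know whether an equally short argument can reach the upper bound of~\cite{NER}.

\section*{Use of AI}
The proofs and the text of this paper were produced by an AI system.

\end{document}
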